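\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cutoff for symmetrized shuffles of decks with repeated cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} We study how fast the symmetrized shuffling operators of Reiner, Saliola and Welker mix a deck in which cards may be repeated. The shuffle that moves $k\le n/2$ cards at a time has a total variation cutoff from every initial order, provided that the number of cards outside the most frequent type tends to infinity. This condition is also necessary. For every content, one explicit equation gives the mixing time from the worst initial order. The case $k=1$ is the random-to-random shuffle.

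\medskip
\textbf{Résumé :} Nous étudions la vitesse à laquelle les opérateurs de mélange symétrisés de Reiner, Saliola et Welker mélangent un paquet dont les cartes peuvent se répéter. Le mélange qui déplace $k\le n/2$ cartes à la fois converge de façon abrupte en variation totale depuis tout ordre initial, pourvu que le nombre de cartes hors du type le plus fréquent tende vers l'infini. Cette condition est aussi nécessaire. Pour tout contenu, une équation explicite donne le temps de mélange depuis le pire ordre initial.

\section{Context}

The \textit{random-to-random shuffle} takes a uniformly chosen card out of a deck and returns it to a uniformly chosen place. Victor Reiner, Franco Saliola and Volkmar Welker \cite{RSW} placed it in a commuting family $\{\nu_k\}$, where $\nu_k$ moves $k$ cards at once. Anton Dieker and Franco Saliola \cite{DS} found the spectrum of $\nu_1$. Nadia Lafrenière \cite{La} found that of every $\nu_k$, with mixing times as an intended application. For distinct cards, Megan Bernstein and Evita Nestoridi \cite{BN} combined the spectrum of $\nu_1$ with a lower bound of Eliran Subag \cite{Su} to prove a \textit{cutoff}: the distance to equilibrium falls abruptly, after about $\frac34n\log n$ shuffles.

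Both \cite{DS} and \cite{La} also treat decks with repeated cards, which arise when only suits or colours matter. Their mixing is much less understood. Bernstein and Nestoridi bounded the $\ell^2$ distance for such decks and deduced an $\ell^2$ cutoff at an unspecified time. They also observed that total variation can behave differently. The difficulty is that the initial orders are no longer equivalent, so the eigenvalues do not determine the distance to equilibrium. We know of no earlier determination of the total variation mixing time, even for a deck that is half red and half black. Repeated cards have been studied for riffle shuffles \cite{CV,ADS} and for random transpositions \cite{Sh}.

We settle the question of cutoff for every content, every initial order and every $k\le n/2$ (Theorem~\ref{thm:every}). We also find the worst-case mixing time for every content (Theorem~\ref{thm:worst}). The initial order matters: a sorted two-colour deck takes twice as long to mix as a typical one.

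The proof of cutoff follows the entropy method of Justin Salez \cite{Sa} and of Francesco Pedrotti and Salez \cite{PS}, which bounds the variance of the log-density by the loss of entropy. They obtain that bound from a curvature hypothesis. We obtain it by viewing each shuffle as a random substitution of words. To locate the cutoff, we use a probabilistic form of the commutation relation between insertion and deletion in \cite{DS}, and Subag's observation that untouched cards stay near their initial positions.

Section~\ref{sec:op} describes the shuffles and Section~\ref{sec:results} states the results. Section~\ref{sec:tools} collects the tools. Section~\ref{sec:entropy} connects entropy with total variation, and Section~\ref{sec:locate} completes the proofs.

\section{Description of the shuffles}\label{sec:op}

A \textit{deck} is an ordering of $n$ labelled cards, with position $1$ on top. Each card has a type, and reading the types gives the \textit{word} of the deck. The multiplicities $\mu_1\ge\mu_2\ge\cdots$ of the types form its \textit{content} $\mu$. The cards outside one fixed most frequent type are the \textit{minority cards}. Their number is
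\[ r=n-\mu_1, \]
and we assume $r\ge1$.

To \textit{shuffle a set} of cards is to remove them and reinsert them one at a time at uniform places. The result is uniform among the decks in which the other cards keep their order. Let $P_k$ be the transition matrix for shuffling a uniform set of $k$ cards. In the notation of \cite{La},
\[ P_k=\frac{\nu_k}{\binom nk^2k!}. \]
These matrices are symmetric, $P_0$ is the identity, and they commute with one another \cite{RSW}. They also define Markov chains on words.

\begin{ex}
On words of content $(2,1)$,
\[ \nu_1(\mathsf{aab})=5\cdot\mathsf{aab}+3\cdot\mathsf{aba}+\mathsf{baa},\qquad
\nu_1(\mathsf{aba})=3\cdot\mathsf{aab}+3\cdot\mathsf{aba}+3\cdot\mathsf{baa}. \]
One shuffle mixes $\mathsf{aba}$ perfectly, but it does not mix $\mathsf{aab}$.
\end{ex}

From now on $1\le k\le n/2$, and one application of $P=P_k$ is a \textit{round}. We write
\[ \rho=1-\frac kn,\qquad \gamma=\log\frac1\rho,\qquad p=\rho^t. \]
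Thus $k/n\le\gamma\le2k/n$, and $p$ is the probability that a given card is untouched after $t$ rounds.

\section{Mixing times}\label{sec:results}

\subsection{Total variation and entropy}

We identify a random word with the deck obtained by labelling it uniformly. Densities and expectations of functions refer to the uniform measure unless another law is specified. The \textit{entropy} of a density is $\Ent f=\E[f\log f]$.

Let $f_t$ be the density after $t$ rounds started from the word $w$. Put
\[ d_w(t)=\tfrac12\E|f_t-1|,\qquad t_w(\varepsilon)=\min\{t:d_w(t)\le\varepsilon\},\qquad t_w^*=\min\{t:\Ent f_t\le1\}. \]
These quantities are the same for the chain on words. A sequence of triples $(n,k,w)$ has a \textit{cutoff} if $t_w(\varepsilon)/t_w(1/2)\to1$ for every $\varepsilon\in(0,1)$.

\subsection{Distinct cards}

The result that we extend is the following.

\begin{thm}[\cite{BN,Su}]\label{thm:BN}
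For $k=1$ and $n$ distinct cards,
\[ t_w(\varepsilon)=\tfrac34n\log n-\tfrac14n\log\log n+O_\varepsilon(n). \]
\end{thm}

\subsection{Main result: Cutoff from every deck}

\begin{thm}\label{thm:every}
Fix $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] For all large $n$, all $1\le k\le n/2$ and all words $w$ of length $n$,
\[ |t_w(\varepsilon)-t_w^*|\le C_\varepsilon\,\frac nk\log\log n. \]
\item[(ii)] A sequence of triples $(n,k,w)$ with $n\to\infty$ has a cutoff if and only if $r\to\infty$. In that case $t_w(\varepsilon)$ has order $\frac nk\log r$.
\end{enumerate}
\end{thm}

\subsection{The slowest deck of a given content}

In the \textit{sorted deck}, cards of the same type are adjacent, and the types are listed from rarest to most frequent. Let $m_x$ be the multiplicity of the type in position $x$ of that deck. Define $h=h(\mu)>0$ by
\begin{equation}\label{eq:h}
\sum_{x=1}^{r}\frac{h^2}{h+m_x+\sqrt x}=n.
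\end{equation}
The next theorem says that the deck becomes mixed when about $h$ cards remain untouched.

\begin{thm}\label{thm:worst}
Fix $\varepsilon\in(0,1)$. Uniformly in the content $\mu$ and in $1\le k\le n/2$,
\[ \max_{w\text{ of content }\mu}t_w(\varepsilon)=\frac1\gamma\Big(\log\frac nh+O_\varepsilon(\log\log n)\Big). \]
If $r\to\infty$, this maximum is $(1+o(1))\gamma^{-1}\log(n/h)$. Both estimates also hold for the sorted deck.
\end{thm}

\begin{ex}
Take $q\ge2$ types of equal multiplicity. Then $h^2$ has order $n/q+\sqrt n$, so the random-to-random shuffle has its worst-case cutoff at
\[ \tfrac12n\log\big(n\min(q,\sqrt n)\big). \]
This is $\frac12n\log n$ to first order for two colours or four suits. It reaches $\frac34n\log n$ as soon as there are $\sqrt n$ types.
\end{ex}

\begin{ex}
Take $r\to\infty$ distinct cards and $n-r$ blank ones. The worst-case random-to-random cutoff is at
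\[ n\min\big(\log r,\ \tfrac12\log n+\tfrac14\log r\big), \]
with a change of regime at $r=n^{2/3}$.
\end{ex}

Most decks can mix much faster than the sorted one.

\begin{prop}\label{prop:typical}
Let $k=1$ and $\mu=(n/2,n/2)$. All but a vanishing fraction of the words satisfy $t_w(\varepsilon)=\frac14n\log n+O_\varepsilon(n\log\log n)$.
\end{prop}

\begin{rmq}
Our error term is coarser than that of Theorem~\ref{thm:BN}. We do not determine the optimal window, and we do not treat $k>n/2$.
\end{rmq}

\section{How it works: Three descriptions of a round}\label{sec:tools}

In the proofs $n$ is large, $C$ is an absolute constant, and $\Lambda$ stands for $(\log n)^C$. The constant may change from line to line. We use the Efron--Stein, Han and Pinsker inequalities \cite{BLM}, the bound $\Ent f\le\log\E f^2$, and the variational inequality
\begin{equation}\label{eq:DV}
\Ent f\ge\E[fG]-\log\E e^G.
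\end{equation}

\subsection{Independent keys}

A uniform deck is obtained by giving the cards independent uniform keys $U_c\in[0,1]$ and sorting them. Write $f^B$ for the conditional expectation of $f$ given the order of the cards outside $B$. Then $Pf=\avg_{|B|=k}f^B$. That order is a function of the keys $U_{B^c}$, so convexity and Han's inequality give
\begin{equation}\label{eq:han}
\Ent Pf\le\avg_B\Ent\E[f\mid U_{B^c}]\le\rho\Ent f.
\end{equation}
Since $\Ent f_0\le n\log n$, Pinsker's inequality gives
\begin{equation}\label{eq:easy}
t_w(\varepsilon)\le t_w^*+C_\varepsilon/\gamma\le2\gamma^{-1}\log n.
\end{equation}

Write $\mu(a)$ for the multiplicity of a type $a$, or of the type of a card $a$.

\begin{lem}\label{lem:L2}
Let $Y,Y'$ be independent random words with density $f$. Then
\[ \E(P^tf)^2\le\E\prod_{i=1}^n\Big(1+ep^2n\,\frac{\one\{Y_i=Y_i'\}}{\mu(Y_i)}\Big). \]
\end{lem}

\begin{proof}
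Let $\Pi_l$ project functions on $S_n$ onto the isotypic components of the Specht modules $S^\lambda$ with $\lambda_1=n-l$. It commutes with $P$. Let $g$ be in its range. These modules have no nonzero $S_{n-l+1}$-invariant vector, so $g$ is orthogonal to every function of fewer than $l$ keys. Its Hoeffding decomposition $g=\sum_Ag_A$ therefore involves only sets with $|A|\ge l$, and
\[ 0\le\langle g,Pg\rangle=\avg_B\|g^B\|^2\le\avg_B\sum_{A\cap B=\emptyset}\|g_A\|^2\le\rho^l\|g\|^2. \]
Hence $\|P^tf\|^2\le\sum_lp^{2l}\|\Pi_lf\|^2$.

For a set $J$ of positions, let $E_J$ be conditional expectation given the cards in $J$. The operator $\sum_{|J|=l}E_J$ is central and positive semidefinite. If $\lambda_1=n-l$, it acts on $S^\lambda$ by $\binom nl\dim S^{\bar\lambda}/\dim S^\lambda$, where $\bar\lambda$ is $\lambda$ without its first row. This scalar is at least $1$, because a standard tableau is determined by its part below the first row. Therefore
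\[ \|P^tf\|^2\le\sum_Jp^{2|J|}\|E_Jf\|^2=\sum_Jp^{2|J|}\,\E\frac{\one\{Y_J=Y'_J\}}{\pi(Y_J)}, \]
where $\pi(y)$ is the probability that a uniform word shows $y$ on $J$. Finally, the inequality $m(m-1)\cdots(m-a+1)\ge(m/e)^a$ for $a\le m$ gives $\pi(Y_J)\ge\prod_{i\in J}\mu(Y_i)/(en)$.
\end{proof}

\subsection{Pinned cards}

A \textit{state} is an ordered list of \textit{pinned} cards together with a set of \textit{loose} cards. It represents the uniform law on the orderings of these cards in which the pinned ones appear in the listed order. Initially every card is pinned. The state evolves as follows.
\begin{itemize}
\item To remove one of the $N$ cards present, choose $c$ and $a$ independently and uniformly among them, and take out $c$. If $c$ was pinned and $a$ is loose, then $a$ becomes pinned and takes the place of $c$ in the list.
\item To reinsert a card, add it to the loose cards.
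\end{itemize}

\begin{lem}\label{lem:pinned}
The law of the deck is the average of the laws represented by this random state.
\end{lem}

\begin{proof}
The claim is clearly preserved by an insertion and by the removal of a loose card. Suppose that $K$ cards are pinned and that a pinned card $c$ is removed. Consider an ordering of the remaining cards that respects the list. Let $g$ be the number of loose cards between the former neighbours of $c$ in the list, using an end of the deck if a neighbour is missing. This ordering has probability
\[ (g+1)\frac{K!}{N!}=\frac KN\cdot\frac{(K-1)!}{(N-1)!}+g\cdot\frac1N\cdot\frac{K!}{(N-1)!}. \]
The first term corresponds to a pinned $a$. The second corresponds to the $g$ compatible choices of a loose $a$.
\end{proof}

Let $K_u$ be the length of the list after $u$ rounds. Each removal shortens a list of length $K$ with probability $K^2/N^2\ge K^2/n^2$. By Jensen's inequality, it increases $1/\E K$ by at least $n^{-2}$. Thus
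\begin{equation}\label{eq:K}
\E K_u\le\frac n{1+uk/n}.
\end{equation}

The first $t_0=\lfloor n/(2k)\rfloor$ rounds contain between $n/4$ and $n/2$ removals. Each of these shortens the list with conditional probability at least $1/4$. So, with probability $1-o(1)$,
\begin{equation}\label{eq:packets}
n/2\le K_{t_0}\le19n/20.
\end{equation}
Given the list and the relative order of the loose cards, the deck is a uniform interleaving of two fixed packets.

\begin{lem}\label{lem:swap}
Suppose that two initial decks differ by at most $R$ transpositions of cards. For every $\delta>0$, the total variation distance between their laws after $t$ rounds is at most
\[ \delta+2Rp\,(2+\gamma t)^{16/\delta}. \]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pinned}, it suffices to compare the laws of the lists. First take one transposition $(c\ d)$. Run the second process as the image of the first under $(c\ d)$, until both cards are loose at the end of a round. The states then agree, and we keep them equal. The two lists always have the same length.

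Let $Y_u$ be the number of pinned cards among $c,d$ after $u$ rounds. During the next round, a pinned card stays pinned with probability $\rho$. A loose card becomes pinned with probability at most $4kK_u/n^2$. While $Y_u\ge1$, the conditional mean of $Y_{u+1}$ is therefore at most $\rho Y_u\exp(8kK_u/n^2)$. With $\Sigma=\sum_{u<t}kK_u/n^2$, this gives
\[ \Pr(\text{the processes have not merged by time }t,\ \Sigma\le z)\le2pe^{8z}. \]

The law of $\Sigma$ does not depend on the initial deck, and \eqref{eq:K} gives $\E\Sigma\le2\log(2+\gamma t)$. Take $z=2\delta^{-1}\log(2+\gamma t)$. Apply the triangle inequality along the $R$ transpositions to the laws restricted to $\{\Sigma\le z\}$. The omitted event has probability at most $\delta$.
\end{proof}

\subsection{Untouched cards}\label{sec:untouched}

Condition on $j$ specified cards being untouched during a round, where $j\in\{1,2\}$. The numbers of cards in the $j+1$ gaps undergo hypergeometric sampling, followed by $k$ steps of a Pólya urn. The moments of these two distributions give the following facts.
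\begin{enumerate}
\item[(a)] The displacement of a specified card in position $x$ has mean $O(k/n)$ and second moment $O(kx/n)$.
\item[(b)] The transition operator preserves polynomials of degree at most $d$ in the $j$ positions. It multiplies their terms of degree $d$ by
\[ \theta_d=\prod_{i=0}^{d-1}\frac{(n-k-j-i)(n+1+i)}{(n-j-i)(n-k+1+i)}=1-O\Big(\frac{kd^2}{n^2}\Big)\qquad(d\le\sqrt n). \]
\end{enumerate}
For (b), use falling factorial moments for the sampling and rising factorial moments for the urn.

Let $X_t$ be the position of a card started at $x$. Splitting its displacement into a drift and a martingale, (a) gives
\begin{equation}\label{eq:disp}
\E\big[(X_t-x)^2\mid\text{untouched}\big]\le Cx\log^2n\qquad(\gamma t\le\log n).
\end{equation}
Given that the card has been touched, its position is uniform.

Single cards give lower bounds on entropy. Carlen, Lieb and Loss \cite{CLL} proved that $\E\prod_cu_c(\text{position of }c)\le\prod_c\|u_c\|_2$ for nonnegative functions $u_c$. Take $u_c^2$ to be the density of the position of $c$ under $f$. Then \eqref{eq:DV} gives
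\begin{equation}\label{eq:CLL}
\Ent f\ge\frac12\sum_c\Ent(\text{density of the position of }c).
\end{equation}

\section{The connection between entropy and total variation}\label{sec:entropy}

This section proves Theorem~\ref{thm:every}(i).

\subsection{Block moves and loss of entropy}

Let $g\ge0$ be a function on the orderings $\tau$ of $N$ cards. Write $\tau\setminus c$ for the order of the cards other than $c$, and $\tau^{i\to j}$ for the result of moving the card in position $i$ to position $j$. Set
\[ I(g)=\sum_c\E\Var(\sqrt g\mid\tau\setminus c)=\frac1{2N}\sum_{i,j}\E\Big(\sqrt{g(\tau^{i\to j})}-\sqrt{g(\tau)}\Big)^2. \]
This functional is convex and homogeneous of degree one, hence subadditive. It satisfies $I(g)\le N\E g$.

Place a symbol $\star$ above the deck. The $N^2$ moves can then also be indexed by pairs $(c,a)$: the card $c$ is put directly below its \textit{parent} $a$, which is $\star$ or another card.

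Let $L=\lceil\log^4n\rceil$. A \textit{block move} $\beta$ carries at most $L$ consecutive cards together to another place. It is specified by its size and by its initial and final positions. A block move of size $\ell$ is a product of $\ell$ single moves. For each $\ell$ and $m$, the $m$th of these determines $\beta$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:block}
\sum_\beta\E\Big(\sqrt{g(\beta\tau)}-\sqrt{g(\tau)}\Big)^2\le2NL^3I(g).
\end{equation}

\begin{lem}\label{lem:smooth}
Every density $f$ satisfies $I(Pf)\le\Lambda\,\frac nk\,(\Ent f-\Ent Pf)+1$.
\end{lem}

\begin{proof}
We compute $I(f^A)$ on the orderings of the cards outside $A$. Let $|B|=k$. Given the order outside $B$, each of its gaps offers $(n+1)/(n-k+1)$ parents on average. Viewing $f^B$ as a function on full decks thus multiplies $I(f^B)$ by $\frac{(n+1)(n-k)}{n(n-k+1)}\le1$. By convexity,
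\[ I(Pf)\le\avg_{|B|=k}I(f^B). \]

Put $e_j=\avg_{|A|=j}\Ent f^A$. Apply the inequality $\Var\sqrt g\le\E[g\log(g/\E g)]$ conditionally on $\tau\setminus c$. It gives $\avg_{|A|=j}I(f^A)\le n(e_j-e_{j+1})$. Since $e_k\ge\Ent Pf$, some $j<k$ satisfies
\[ \avg_{|A|=j}I(f^A)\le\frac nk(\Ent f-\Ent Pf). \]
It remains to show that $\avg_{B\supset A}I(f^B)\le2L^3I(f^A)+1$ for each such $A$.

Cut an ordering $\tau$ of the cards outside $A$ into blocks, each headed by $\star$ or by a card outside $B$. Lift a move $(c,a)$ of the cards outside $B$ by putting the whole block of $c$ below the block of $a$. Call the result $\tau'$. This lift is a bijection between the fibres over the two orders outside $B$. By convexity,
\[ I(f^B)\le\frac1{2(n-k)}\sum_{c,a}\E\Big(\sqrt{f^A(\tau')}-\sqrt{f^A(\tau)}\Big)^2. \]
When all blocks have length at most $L$, distinct pairs $(c,a)$ give distinct block moves. By \eqref{eq:block}, these terms contribute at most $2L^3I(f^A)$.

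In the other terms, bound the square by $f^A(\tau')+f^A(\tau)$. The lift preserves block lengths and is at most $n$-to-one. For a fixed $\tau$ and a random $B$, a block longer than $L$ has probability at most $n2^{-L}$. So these terms contribute $O(n^32^{-L})\le1$ on average.
\end{proof}

\subsection{The variance created by one round}

\begin{lem}\label{lem:round}
Fix a deck $\sigma$ and a function $G$. Let $\tau$ have law $P_{k-1}(\sigma,\cdot)$, and obtain $\tau'$ from $\tau$ by shuffling one uniform card. Put $D=\E(G(\tau')-G(\tau))^2$. Then the variance of $G$ under $P(\sigma,\cdot)$ is at most $32kD$.
\end{lem}

\begin{proof}
Let $\bar G(A)$ and $V(A)$ be the mean and variance of $G$ when the set $A$ is shuffled in $\sigma$. If $1\le|A|=j\le n/2$, then under this law
\begin{equation}\label{eq:polya}
V(A)\le2\sum_{c\in A}\E\Var(G\mid\tau\setminus c).
\end{equation}
To see this, consider the reversible chain that reinserts a uniform card of $A$. Take two decks that differ only in the place of $c\in A$, and use the same card and parent in both. They merge if the card is $c$. Otherwise they differ by at most one move, unless the parent is $c$, in which case they differ by at most two. Their expected distance is at most $(1-1/j)(1+1/n)\le1-1/(2j)$. Such a contraction implies a spectral gap of at least $1/(2j)$ \cite[Theorems 13.1 and 14.6]{LP}, which is \eqref{eq:polya}.

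Now let $A$ be the uniform $(k-1)$-set that produces $\tau$. By \eqref{eq:polya}, $\E V(A)\le nD$.

For $c\notin A$, let $N_c$ be the event that no card of $A$ lies directly below $c$ in $\tau$. It has probability $(n-k+1)/n\ge1/2$. Condition on $N_c$ and on $c$ being the card shuffled next. Then $\tau'$ has the law obtained by shuffling $B=A\cup\{c\}$ in $\sigma$, and $\tau$ is determined by $\tau'\setminus c$. Moreover,
\[ \avg_{A,\,c\notin A}\E\big[(G(\tau')-G(\tau))^2\mid N_c\big]\le4D. \]
Applying \eqref{eq:polya} to $B$ gives $\E V(B)\le8kD$.

We also have
\[ \big(\bar G(A\cup\{c\})-\bar G(A)\big)^2\le2\E\big[(G(\tau')-G(\tau))^2\mid N_c\big]+8\Cov(G(\tau),\one_{N_c})^2. \]
The events $N_c$ are exchangeable. They are negatively correlated, since two of them occur together with probability $\frac{(n-k+1)(n-k)}{n(n-1)}$. Their covariance matrix thus has norm at most $1$, so $\sum_c\Cov(G(\tau),\one_{N_c})^2\le V(A)$. The left side above therefore has average at most $8D+16D$.

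The walk on $k$-sets that deletes a uniform element and then adds a uniform missing one has spectral gap $\frac n{k(n-k+1)}\ge\frac1k$. Hence $\Var\bar G(B)\le24kD$. Adding $\E V(B)$ proves the lemma.
\end{proof}

\subsection{Rounds as substitutions}

For $t\ge1$, let $f'_t=P^{t-1}P_{k-1}f_0$. By commutativity, this is the density obtained when any one of the $t$ rounds moves only $k-1$ cards.

\begin{lem}\label{lem:var}
Let $1\le t\le3\gamma^{-1}\log n$. Let $g>0$ depend only on the word and satisfy $g\ge f'_t$. Suppose that moving one card changes $\log g$ by at most $4\log n$. Then
\[ \Var_{f_t}(\log g)\le\Lambda I(g)+1. \]
\end{lem}

\begin{proof}
Encode each round by the labels of the removed cards and of their successive parents. These codes are independent, and their law does not depend on the order of the deck.

Any sequence of rounds then acts as a substitution
\[ \tau_1\cdots\tau_n\longmapsto\Theta(\star)\Theta(\tau_1)\cdots\Theta(\tau_n). \]
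Indeed, start with one block for each card and an empty block for $\star$. A removed card leaves its block, and an inserted card joins the block of its parent. The resulting blocks, some of them empty, do not depend on $\tau$.

\textit{Sizes of the blocks.} Let $Z$ be the total size of the blocks of a fixed set of cards. Removal from $N$ cards decreases $Z$ by one with probability $Z/N$. Insertion into $N-1$ cards increases it by one with probability $Z/N$. In these two cases,
\[ \E[e^{\lambda Z_{\rm new}}\mid Z]\le e^{\lambda'Z},\qquad
\lambda'=\lambda+\frac{e^{\mp\lambda}-1}N=\lambda\Big(1\mp\frac1N+O\Big(\frac{|\lambda|}n\Big)\Big). \]
In a round, each $N\in(n-k,n]$ occurs once with each sign, and the partial products of the factors $1\mp1/N$ are bounded above and below. There are $O(n\log n)$ operations in all. Iterating backwards from $\lambda=\pm\log^{-2}n$ gives
\[ \E e^{\lambda Z_{\rm end}}\le e^{(1+o(1))\lambda Z_{\rm start}}. \]

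Call $(\Theta,\tau)$ \textit{good} if the block of every card has length at most $L$, and no $L$ consecutive cards of $\tau$ all have empty blocks. For every fixed $\tau$, the last inequality shows that this fails with probability at most $2ne^{-(\log n)^2/2}$.

\textit{The variance.} Put $F=\log g$, and fix a labelling of $w$. Apply the Efron--Stein inequality to the $t$ codes, and then Lemma~\ref{lem:round} to each round. We obtain
\[ \Var_{f_t}F\le32k\sum_{u=1}^t\E\big(F(\Theta_u\tau_u')-F(\Theta_u\tau_u)\big)^2. \]
Here $\tau_u$ results from $u-1$ rounds and one application of $P_{k-1}$. The deck $\tau'_u$ results from one further uniform move $(c,a)$, and $\Theta_u$ represents the rounds after $u$. The word of $\Theta_u\tau_u$ has density $f'_t$.

The move $(c,a)$ carries the block of $c$ below the block of $a$. If $(\Theta_u,\tau_u)$ is good, each nontrivial block move arises in this way from at most $L$ of the $n^2$ pairs. The other cases contribute less than $1$ in total, since $F$ varies by at most $4n\log n$. Thus
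\[ \Var_{f_t}F\le1+\frac{32ktL}{n^2}\sum_\beta\E\big[g(\tau)(F(\beta\tau)-F(\tau))^2\big]. \]
If $|\log(a/b)|\le z$ and $z\ge1$, then $a\log^2(a/b)\le Cz^2(\sqrt a-\sqrt b)^2$. Use this with $z=4L\log n$, and conclude by \eqref{eq:block}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}(i)}

One inequality is \eqref{eq:easy}. For the other, let $\max(2,t_w(\varepsilon))\le t\le3\gamma^{-1}\log n$. Let $\Delta(\sigma,\tau)$ be the least number of single moves between two decks, and put
\[ g(\sigma)=\sum_\tau n^{-4\Delta(\sigma,\tau)}\big(f_t(\tau)+f'_t(\tau)\big). \]
This function satisfies the hypotheses of Lemma~\ref{lem:var}. At most $n^{2j}$ decks lie at distance $j$ from a given one. So $g-f_t-f'_t$ is nonnegative with mean at most $4n^{-2}$, and
\[ I(g)\le I(f_t)+I(f'_t)+1. \]
The sequence $S_t=\Ent f_t+\Ent f'_t$ is nonincreasing. Lemmas~\ref{lem:smooth} and~\ref{lem:var} give
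\[ \Var_{f_t}(\log g)\le\Lambda\Big(1+\frac nk(S_{t-1}-S_t)\Big). \]

Let $\eta=1-\varepsilon$. The event $\{g>6/\eta\}$ has uniform measure at most $\eta/2$. Since $d_w(t)\le\varepsilon$, its complement has probability at least $\eta/2$ under $f_t$. By Chebyshev's inequality,
\[ \Ent f_t\le\E[f_t\log g]\le\log\frac6\eta+\sqrt{\frac2\eta\Var_{f_t}(\log g)}. \]
Also $S_{t+1}\le2\Ent f_t$, because $f'_{t+1}=P_{k-1}f_t$. For $n$ large in terms of $\varepsilon$, it follows that
\[ S_{t+1}^2\le\Lambda\Big(1+\frac nk(S_{t-1}-S_t)\Big). \]

Average this over $a<t\le a+T$, where $T=\lceil n/k\rceil$. We get
\[ S_{a+T+1}^2\le\Lambda(1+S_a). \]
Every $T+1$ rounds, $\max(S_t,1)/(2\Lambda)$ is therefore replaced by at most its square root. Start from $a=t_w(\varepsilon)+1$, where $S_a\le2n\log n$. After $O(\log\log n)$ repetitions we have $S_t\le4\Lambda$, and by \eqref{eq:easy} all the times used are below $3\gamma^{-1}\log n$. By \eqref{eq:han}, another $O(\gamma^{-1}\log\log n)$ rounds bring the entropy below $1$. \qed

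\section{Locating the cutoff}\label{sec:locate}

\subsection{The slowest deck}

We prove the first estimate of Theorem~\ref{thm:worst}. Put
\[ \Phi(u)=\frac{u^2}n\sum_{x=1}^r\frac1{u+m_x+\sqrt x}. \]
Then $\Phi(u)/u$ is increasing and $\Phi(h)=1$. Since $\sqrt x\le m_x+\sqrt x\le2r$,
\begin{equation}\label{eq:hbounds}
\max\big(n/r,\ n^{1/4}/2\big)\le h\le C\max\big(n/r,\ \sqrt n\big).
\end{equation}

\textit{Lower bound.} Start from the sorted word, and suppose that $pn\ge h\log^3n$. If no $t\ge0$ satisfies this, there is nothing to prove.

Take a card of the type found in position $x\le r$. It starts in an interval of length $m_x\le n/2$ contained in $[1,x+m_x]$. Enlarge that interval by $C\sqrt{x+m_x}\log n$ on each side, and call the result $W$. By \eqref{eq:disp}, an untouched card ends in $W$ with probability at least $0.9$. Moreover,
\[ |W|\le0.6n,\qquad |W|\le C(m_x+\sqrt x)\log n. \]
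So the card ends in $W$ with probability $|W|/n+z$, where $0.3p\le z\le p$. The entropy of its position is at least $z^2/(2|W|/n+2z)$.

Summing with \eqref{eq:CLL} gives $\Ent f_t\ge\Phi(pn)/(C\log n)>1$. Thus $t<t^*_w$, and Theorem~\ref{thm:every}(i) gives the lower bound.

\medskip
\textit{Upper bound.} Start from any word. Let $t$ be the first time at which $u=pn$ is at most $h/\log^{70}n$, so that $\Phi(u)\le\log^{-70}n$. By Theorem~\ref{thm:every}(i), it suffices to reach distance $1/2$ within $t+O(\gamma^{-1}\log\log n)$ rounds.

If $r\le u$, then $pr\le3\Phi(u)$. Any two words of content $\mu$ differ by at most $r$ transpositions, so Lemma~\ref{lem:swap} with $\delta=1/4$ finishes this case.

Suppose that $r>u$. Then $p^2n\le3\Phi(u)$, and in particular $u\le\sqrt n$. Number the minority cards as in the sorted deck. Call card $x$ \textit{rare} if $m_x+\sqrt x\le u$. The rare cards are $1,\dots,R$ for some $R\ge0$. Set $S=\sum_{R<x\le r}(m_x+\sqrt x)^{-1}$. Then
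\begin{equation}\label{eq:small}
pR+p^2n(1+S)\le5\log^{-70}n.
\end{equation}
This also gives $R\le Cn/h\le Cn^{3/4}$.

Run $t_0$ rounds. By \eqref{eq:packets}, outside an event of probability $o(1)$, the deck is conditionally a uniform interleaving of two fixed packets, each of size at least $n/20$. Use at most $R$ transpositions within the packets to space the rare cards at least $n/(40R)$ apart in each. By Lemma~\ref{lem:swap} and \eqref{eq:small}, this changes the law $t$ rounds later by at most $1/4+o(1)$. Let $f$ be the density of the word obtained by interleaving the modified packets. We claim that
\begin{equation}\label{eq:claim}
\E(P^tf)^2\le2(n+1)^2.
\end{equation}
Then $\Ent P^tf\le C\log n$, and \eqref{eq:han} with Pinsker's inequality completes the upper bound.

To prove the claim, let the packets have sizes $K$ and $n-K$. Deal $n$ cards from their tops, choosing the first packet independently with probability $K/n$ each time. An exhausted packet supplies dummy cards that match nothing. With probability at least $1/(n+1)$ the first packet is chosen exactly $K$ times, and the interleaving is then uniform. Let $Y,Y'$ be the words of two independent deals. Lemma~\ref{lem:L2} gives
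\[ \E(P^tf)^2\le(n+1)^2\,\E\prod_i(1+ep^2nV_i),\qquad V_i=\frac{\one\{Y_i=Y'_i\}}{\mu(Y_i)}, \]
where $V_i=0$ at a dummy card.

Condition on the first $i_0$ steps of both deals. In the first deal, let $d(c)\ge1$ be the depth of an undealt card $c$ in its packet. This card can only land in a position $i\ge i_0+d(c)$. In the second deal, any given card lands in position $i$ with probability at most $C/\sqrt{i-i_0}$, by the bound on the largest binomial probability. So $Y'_i$ has the type of $c$ with probability at most $\min(1,C\mu(c)/\sqrt{d(c)})$. Hence
\[ \E\Big[\sum_{i>i_0}V_i\ \Big|\ \text{first $i_0$ steps}\Big]\le C\sum_{c\text{ undealt}}\frac1{\mu(c)+\sqrt{d(c)}}. \]

The majority cards contribute at most $1$ to the last sum. The rare cards contribute at most $C(1+R/\sqrt n)$, because of their spacing. Each depth occurs at most twice, so by rearrangement the remaining cards contribute at most
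\[ \sum_{j=1}^{r-R}\frac1{m_{R+j}+\sqrt{j/2}}\le2S+\frac{CR}{m_{R+1}+\sqrt{R+1}}\le2S+\frac{CR}u. \]
Here we separated $j>R$ from $j\le R$; if $R=r$, there are no such cards.

The conditional expectation is thus always at most $\Psi=C(1+S+R/u)$. By \eqref{eq:small}, $ep^2n\Psi\le1/2$. As in Khas'minskii's lemma, expand the product and condition successively:
\[ \E\prod_i(1+ep^2nV_i)=\sum_l(ep^2n)^l\sum_{i_1<\dots<i_l}\E[V_{i_1}\cdots V_{i_l}]\le\sum_l(ep^2n\Psi)^l\le2. \]
This proves \eqref{eq:claim}. \qed

\subsection{No deck mixes too quickly}

To deduce a cutoff from Theorem~\ref{thm:every}(i), we need a lower bound valid for every initial word. A word whose colours are unevenly spread is detected by a mean. A word whose colours are spread too evenly is detected by a variance.

\begin{prop}\label{prop:lower}
There is an absolute $c_0>0$ such that $\gamma t^*_w\ge c_0\log n$ whenever $r\ge n^{1/10}$.
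\end{prop}

\begin{proof}
Merging types cannot increase entropy. Merge them into black and white, with $b$ black cards and $r/4\le b\le n/2$. If $r\le n/2$, take $b=r$. Otherwise, collect types until they contain at least $n/4$ cards, and take this collection or its complement.

Let $\varphi_0=1,\varphi_1,\dots$ be the orthonormal polynomials for the uniform law on $\{1,\dots,n\}$. By Section~\ref{sec:untouched} and symmetry, $\varphi_m$ is an eigenfunction of the one-card chain, with eigenvalue $\rho\theta_m$ for $m\ge1$. Put
\[ v=b\Big(1-\frac bn\Big),\qquad Z_m(w)=\frac1{\sqrt v}\sum_{i\text{ black}}\varphi_m(i),\qquad Q_M=\sum_{m=1}^MZ_m^2. \]
Under the uniform law, $\E Q_M=Mn/(n-1)$.

We use Markov's inequality for derivatives in the following form. Suppose that a polynomial of degree $d\le n^{1/10}$ is bounded by $A$ at the integer points of $[1,n]$, or at those of the triangle $1\le i<j\le n$. Then its gradient is $O(Ad^2/n)$ on their convex hull. In one variable this implies $\|\psi\|_\infty\le Cd\|\psi\|_2$.

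Take $M'=\lfloor n^{1/100}\rfloor$ and $M=\lfloor n^\delta\rfloor$, with $\delta>0$ a small absolute constant. It suffices to prove that $\Ent f_t>1$ whenever $p\ge M^{-1/8}$. At these times, $\theta_m^t\ge1/2$ for $m\le M'$.

\medskip
\textit{Case 1: $Q_{M'}(w)\ge M/2$.} Set $\lambda=\frac p8\sqrt{M/b}$. By the eigenvalue formula, some unit vector $\psi$ in the span of $\varphi_1,\dots,\varphi_{M'}$ has mean at least $2\lambda$ at the position of a black card at time $t$. Since $\|\lambda\psi\|_\infty\le1$, we have $\log\E e^{\lambda\psi}\le\lambda^2$. By \eqref{eq:DV}, that position has entropy at least $\lambda^2$. Now \eqref{eq:CLL} gives $\Ent f_t\ge p^2M/128>1$.

\medskip
\textit{Case 2: $Q_{M'}(w)<M/2$.} We first prove
\begin{equation}\label{eq:deficit}
\E[f_tQ_M]\le M-p^2M/4+2.
\end{equation}

Let $T$ be the transition operator for the unordered positions $i<j$ of two cards. Let $\rho_2=\rho^2(1-O(k/n^2))$ be the probability that neither is touched in a round. Put $\chi(i,j)=\sum_{m=1}^M\varphi_m(i)\varphi_m(j)$.

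If neither card is touched, Taylor's formula and fact (a) show that the mean of $\chi$ changes by at most $M^Ck/n^2$. Otherwise, which has probability at most $2k/n$, we may reinsert a touched card last. Since $\E\varphi_m=0$ and this insertion shifts the other card by at most one, $\chi$ then has conditional mean $O(M^C/n)$. Hence $\|T\chi-\rho_2\chi\|_\infty\le M^Ck/n^2$. Telescoping gives
\begin{equation}\label{eq:T}
\|T^t\chi-\rho_2^t\chi\|_\infty\le M^C/n.
\end{equation}

Moreover, $T^t\chi$ is a polynomial of degree at most $2M+1$. Indeed, $T$ preserves the space spanned by the polynomials of degree at most $2M$ and the functions $\psi(i)+\psi(j)$ with $\deg\psi\le2M+1$. When neither card is touched, this follows from fact (b). When both are touched, the result is constant. When exactly one is touched, average over its insertion, done last. This gives a polynomial of degree at most $2M+1$ in the rank of the other card among the remaining $n-1$. The earlier operations preserve that degree, as in (b). The two choices of card together give $\psi(i)+\psi(j-1)$, which lies in the space.

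For any word $w'$ with black positions $x_1<\dots<x_b$, expanding the squares now gives
\[ P^tQ_M(w')=\rho_2^tQ_M(w')+\mathcal R(w'),\qquad
\mathcal R(w')=\frac1b\sum_ae_1(x_a)+\frac1{bn}\sum_{a<a'}e_2(x_a,x_{a'}). \]
Here $e_1,e_2$ are polynomials of degree at most $2M+1$. They are bounded by $M^C$, using \eqref{eq:T} for $e_2$. By Markov's inequality for derivatives, $\mathcal R$ is $M^C$-Lipschitz for the distance $\frac1{bn}\sum_a|x_a-x'_a|$. This is the Wasserstein distance between the empirical laws of the rescaled black positions.

A $1$-Lipschitz function on $[0,1]$ is within $1/\sqrt{M'}$ of its Bernstein polynomial of degree $M'$. Expand that polynomial in the $\varphi_m$. It follows that the empirical law of $w'$ is within Wasserstein distance $2/\sqrt{M'}+\sqrt{Q_{M'}(w')/b}$ of the uniform law on rescaled positions. The expected distance from $w$ to a uniform word is therefore $O(n^{-1/200})$. For $\delta$ small, we get $|\mathcal R(w)-\E\mathcal R|\le1$.

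By stationarity, $\E\mathcal R=(1-\rho_2^t)\E Q_M$. Since $Q_M(w)<M/2$ and $\rho_2^t\ge p^2/2$, this proves \eqref{eq:deficit}.

Next we bound $\E e^{-\lambda Q_M}$ for $\lambda=p^2/8$. At the cost of a factor $n+1$, colour the positions black independently with probability $b/n$. For a standard Gaussian vector $\xi\in\mathbb R^M$, we have $e^{-\lambda Q_M}=\E_\xi\exp(\mathrm i\sum_{j\text{ black}}a_j)$, where
\[ a_j=\sqrt{2\lambda/v}\,\sum_{m=1}^M\xi_m\varphi_m(j). \]
The average over the colours has modulus at most $\exp(-\frac vn\sum_j(1-\cos a_j))$. If $|\xi|^2\le10M$, then $a_j^2\le1/M$ for all $j$, and this bound is at most $\exp(-(1-1/M)\lambda|\xi|^2)$. The remaining event has probability at most $e^{-M}$. Integrating over $\xi$ gives
\[ \log\E e^{-\lambda Q_M}\le-\lambda M+\lambda^2M+C\log n. \]
With \eqref{eq:DV} and \eqref{eq:deficit}, we obtain $\Ent f_t\ge p^4M/64-C\log n>1$.
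\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:every}(ii) and of the second estimate of Theorem~\ref{thm:worst}]
If $r\ge n^{1/10}$, Proposition~\ref{prop:lower} and \eqref{eq:easy} show that $\gamma t_w^*$ has order $\log n$. So does $\log(n/h)$, by \eqref{eq:hbounds}. The errors of order $\log\log n$ are then negligible.

Suppose that $r<n^{1/10}$ and $\gamma t\le\log n$. Consider the event that some minority card is within $n^{0.6}$ of one of the $r$ initial minority positions. Its uniform probability is $O(r^2n^{-0.4})=o(1)$. By \eqref{eq:disp} and a union bound, with probability $1-o(1)$ no untouched minority card has moved further than $n^{0.6}$. The events that two given cards are untouched are negatively correlated, so the second moment method gives
\[ d_w(t)\ge\frac{rp}{1+rp}-o(1). \]
In the other direction, Lemma~\ref{lem:swap} gives $d_w(t)\le\delta+2rp(2+\gamma t)^{16/\delta}$ for every $\delta>0$.

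If $r\to\infty$, these bounds give $\gamma t_w(\varepsilon)\sim\log r$, uniformly in $w$. By \eqref{eq:hbounds}, $\log(n/h)=\log r+O(1)$ in this range. If $r$ is bounded along a subsequence, then $\gamma t_w(1/2)$ is bounded along it, whereas $\gamma t_w(\varepsilon)\ge\log(1/\varepsilon)-C$ for small $\varepsilon$. So there is no cutoff.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
The average of $\E(f_t-1)^2$ over initial words is $\operatorname{tr}P^{2t}-1$, with the trace taken on words. Each shape $(n-l,l)$ occurs once in this module. For $l\ge1$, the bounds of \cite[Section 2]{BN} divide its eigenvalues into classes indexed by $j\ge0$. Class $j$ has at most $\binom{l+j}{l-1}$ members, all between $0$ and $1-l/n-j^2/n^2$. With $t=\lceil\frac14n\log n\rceil$ and $z=n^{-1/2}$, summing over $l$ gives
\[ \operatorname{tr}P^{2t}-1\le\sum_{j\ge0}z(1-z)^{-j-2}e^{-j^2\log n/(2n)}=O\big((\log n)^{-1/2}\big). \]
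This proves the upper bound for almost every word.

For the lower bound, use the notation of Proposition~\ref{prop:lower} with $b=n/2$ and $M=\lfloor\sqrt n/\log n\rfloor$. Now $Q_M(w)$ is the squared norm of a rank $M$ projection of the sign vector of $w$. For independent signs, it is below $M/2$ with probability at most $2e^{-M/C}$, by the Hanson--Wright inequality \cite{RV}. Conditioning on the content costs a factor at most $n+1$. So almost every word has $Q_M(w)\ge M/2$.

The position of a black card has a density $g\le2$ at all times. For $\gamma t\le\log n$, it follows that
\[ \Ent g\ge\frac14\E(g-1)^2\ge\frac{p^2Q_M(w)}{16n}. \]
By \eqref{eq:CLL}, $\Ent f_t\ge p^2M/128$. This exceeds $1$ until time $\frac14n\log n-O(n\log\log n)$, and Theorem~\ref{thm:every}(i) concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} S. Assaf, P. Diaconis and K. Soundararajan, Riffle shuffles of a deck with repeated cards, arXiv:0905.4698.

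\bibitem{BN} M. Bernstein and E. Nestoridi, Cutoff for random to random card shuffle, \textit{Ann. Probab.} 47 (2019), 3303--3320.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \textit{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss, An inequality of Hadamard type for permanents, \textit{Methods Appl. Anal.} 13 (2006), 1--17.

\bibitem{CV} M. Conger and D. Viswanath, Riffle shuffles of decks with repeated cards, \textit{Ann. Probab.} 34 (2006), 804--819.

\bibitem{DS} A. B. Dieker and F. Saliola, Spectral analysis of random-to-random Markov chains, \textit{Adv. Math.} 323 (2018), 427--485.

\bibitem{La} N. Lafrenière, Eigenvalues of symmetrized shuffling operators, arXiv:1811.07196.

\bibitem{LP} D. A. Levin and Y. Peres, \textit{Markov Chains and Mixing Times}, second edition, American Mathematical Society, 2017.

\bibitem{PS} F. Pedrotti and J. Salez, A new cutoff criterion for non-negatively curved chains, preprint, 2025.

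\bibitem{RSW} V. Reiner, F. Saliola and V. Welker, Spectra of symmetrized shuffling operators, \textit{Mem. Amer. Math. Soc.} 228 (2014), no.~1072.

\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-Gaussian concentration, \textit{Electron. Commun. Probab.} 18 (2013).

\bibitem{Sa} J. Salez, Cutoff for non-negatively curved Markov chains, \textit{J. Eur. Math. Soc.} 26 (2024).

\bibitem{Sh} J. Shen, The cutoff profile for random transpositions on repeated cards in the full range of parameters, arXiv:2604.23890.

\bibitem{Su} E. Subag, A lower bound for the mixing time of the random-to-random insertions shuffle, \textit{Electron. J. Probab.} 18 (2013).

\end{thebibliography}
\end{document}
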